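\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}{Problem}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\den}{den}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}

\title{The optimal exponent for MacMahon's partition analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MacMahon's partition analysis can be carried out in polynomial time when the dimension $d$ is fixed. The degree of the polynomial comes from Barvinok's cone decomposition, where it is of order $d\log d$. We show that the right exponent is $d-1$. A constant term with $n$ denominator factors, $U$ numerator monomials and maximal minors at most $\Delta$ can be computed as a sum of $O_d(Un^{\lfloor d/2\rfloor}(1+\log\Delta)^{d-1})$ terms, each a monomial over at most $d$ binomials. For terms of this form the bound is optimal in $U$, $n$ and $\Delta$ simultaneously. We also compute Sylvester's denumerant with $d+1$ parts and input size $\ell$ in $O(\ell^{d-1+\epsilon})$ bit operations. For $d\ge3$, time $O(\ell^{d-1-\epsilon})$ is impossible under the Strong Exponential Time Hypothesis. With $d$ as the parameter, the problem is $\#W[1]$-hard.
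\end{abstract}

\section{Introduction}

Counting the nonnegative integer solutions of a system $A\alpha=b$ is a basic task in combinatorics and in optimization. MacMahon's partition analysis turns it into the extraction of the constant term in $\Lambda=(\lambda_1,\dots,\lambda_r)$ of
\begin{equation}\label{e-E}
E=\frac{L}{(1-M_1(x)\Lambda^{A_1})\cdots(1-M_n(x)\Lambda^{A_n})}.
\end{equation}
Here $A=(A_1,\dots,A_n)$ is an integer $r\times n$ matrix of rank $r$, the $M_i$ are monomials in the remaining variables $x$, and $L$ is a Laurent polynomial with $U$ monomials. The number $d=n-r$ is the \emph{dimension}, and we assume $d\ge2$. We write $\Delta$ for the largest absolute value of an $r\times r$ minor of $A$, and $\ell$ for the bit size of the input. The symbol $\log$ denotes the logarithm to base $2$.

Barvinok \cite{Bar} showed that lattice points can be counted in polynomial time in fixed dimension. Building on this, Xin \cite[Theorem 1]{Xin} proved that for fixed $U$ and $d$ one can write $\CT_\Lambda E$ as a short sum of rational functions in polynomial time. The degree of the polynomial depends on the number of unimodular cones produced by Barvinok's recursion. A running time $\ell^{O(d)}$ is sometimes quoted, but the usual analysis gives $(\log\Delta)^{O(d\log d)}$ cones per vertex \cite{GZ}. The exponent $O(d\log d)$ is still listed as the best known for general counting in \cite{DDHSW}. Xin and Zhang \cite{XZ} recently found a different recursion, which allows polynomial numerators and gives $(1+\log\Delta)^{O_d(1)}$ terms per cone. The algorithms of \cite{GZ,DDHSW} are designed for small $\Delta$ and are not polynomial in $\log\Delta$.

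We lower the exponent to $d-1$ and show that it cannot be lowered further. This holds for the length of the formula (Theorems \ref{t-upper} and \ref{t-lower}). Under a standard hypothesis it also holds for the time needed to count solutions by any method (Theorems \ref{t-count} and \ref{t-hard}). We are not aware of earlier lower bounds of either kind with an exponent that grows with $d$.

Several tools are borrowed. The relations among cones in Section \ref{s-compare} are those of modular symbols \cite{AR} and of the Shintani cocycle \cite{CDG}. Decomposing on the dual side is standard \cite{BP}, and generic shifts of the apex appear in \cite{Kop}. Our decomposition follows a signed proof of Sperner's lemma; in spirit it is related to the use of reduction theory for modular symbols in \cite{Gun}. The hardness proof uses Shintani's idea \cite{Shi} of summing over cones modulo units, in the cohomological form of \cite{CDG}. Nguyen and Pak \cite{NP} proved hardness of other lattice point problems in fixed dimension, such as minimizing the count over translations.

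Section \ref{s-compare} recalls Barvinok's recursion and compares it with our approach. Section \ref{s-alg} gives the algorithms. Section \ref{s-terms} bounds the number of terms from below, and Section \ref{s-hard} does the same for the running time.

\section{Comparison with Barvinok's decomposition}\label{s-compare}

A formal series $S=\sum_{z\in\Z^d}s_zx^z$ is \emph{summable} if $QS$ is a Laurent polynomial for some Laurent polynomial $Q\neq0$. Its sum is then the rational function $(QS)/Q$. Summation is linear, and a series invariant under a nonzero lattice translation has sum $0$. For a rational polyhedron $P$, let $\sigma(P)$ be the sum of $\sum_{z\in P\cap\Z^d}x^z$.

Fix $v\in\R^d$, and call $w\in\Z^d$ \emph{admissible} if $w\cdot v\notin\Z$. For admissible $w_1,\dots,w_d$ forming the rows of a matrix $W$, define the \emph{symbol}
\[
[w_1,\dots,w_d]=\sgn(\det W)\;\sigma\bigl(\{z:Wz\ge\lceil Wv\rceil\}\bigr),
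\]
with value $0$ if $\det W=0$. Its \emph{index} is $|\det W|$. A symbol of index $1$ equals $\pm x^{W^{-1}\lceil Wv\rceil}/\prod_j(1-x^{u_j})$, where the $u_j$ are the columns of $W^{-1}$.

Every cone $\{z:Wz\ge b\}$ with $b$ integral arises in this way, from $v=W^{-1}(b-(\delta,\delta^2,\dots,\delta^d))$. For small $\delta>0$, any given finite set of nonzero vectors is admissible. The algorithms treat $\delta$ as an infinitesimal.

\begin{lem}\label{l-rel}
The symbol is alternating. It is unchanged when one vector is replaced by an admissible multiple. For admissible $w_0,\dots,w_d$,
\begin{equation}\label{e-cocycle}
\sum_{i=0}^d(-1)^i[w_0,\dots,\widehat{w_i},\dots,w_d]=0.
\end{equation}
\end{lem}

\begin{proof}
Let $H_j$ be the indicator of $w_j\cdot(z-v)>0$ on $\Z^d$. The series of a product of fewer than $d$ of the $H_j$ is translation invariant, so it has sum $0$. Negating $w_j$ replaces $H_j$ by $1-H_j$ and changes the sign of the determinant. This proves the second assertion, and the first is clear.

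For \eqref{e-cocycle} we may assume that the vectors span $\R^d$. Put $D_i=(-1)^i\det(w_0,\dots,\widehat{w_i},\dots,w_d)$ and $I=\{i:D_i\ne0\}$. Then $\sum_iD_iw_i=0$. After negating some vectors, the $D_i$ with $i\in I$ all have the same sign. The nonzero numbers $w_i\cdot(z-v)$, $i\in I$, then cannot all have the same sign. Thus $\prod_{i\in I}H_i=0=\prod_{i\in I}(1-H_i)$. Multiply the last product by $\prod_{i\notin I}H_i$, expand, and sum. Only the terms with exactly $d$ factors survive, and they give \eqref{e-cocycle}.
\end{proof}

Barvinok's recursion treats a symbol of index $D\ge2$ as follows.
\begin{enumerate}
\item By Minkowski's theorem, find a nonzero $w_0=\sum_ic_iw_i\in\Z^d$ with $|c_i|\le D^{-1/d}$.
\item Use \eqref{e-cocycle} to obtain at most $d$ symbols of index at most $D^{1-1/d}$, and repeat.
\end{enumerate}
The depth is at most $1+d\ln\log D$, so the number of symbols of index $1$ is at most
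\begin{equation}\label{e-barv}
d\,(\log D)^{d\ln d}.
\end{equation}

The branches of this recursion choose their vectors independently of one another. We instead choose all the vectors at once, one for each point of a $(d-1)$-dimensional grid of box shapes. Neighbouring boxes differ by a bounded factor, so the resulting symbols have bounded index.

\section{An algorithm with exponent $d-1$}\label{s-alg}

\subsection{The core problem}

As in \cite{Xin04,Xin}, we work in a field of iterated Laurent series, whose monomials are totally ordered. We assume $M_i(x)\Lambda^{A_i}<1$ for all $i$, so every factor in \eqref{e-E} is expanded as a geometric series. A \emph{$d$-term} is an expression
\[
\frac{c\,x^a}{(1-x^{w_1})\cdots(1-x^{w_e})},\qquad 0\le e\le d,
\]
where $c$ is a scalar and the exponents are integer vectors with $w_j\neq0$. It is \emph{full} if $e=d$.

\begin{prob}[Core problem]
Given $E$ as in \eqref{e-E}, write $\CT_\Lambda E$ as a sum of $d$-terms.
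\end{prob}

This is the core problem of \cite{Xin}, with a more restrictive output format.

\begin{thm}\label{t-upper}
The core problem has a solution with at most
\[
T=2^{O(d\log^2d)}\;U\,n^{\lfloor d/2\rfloor}(1+\log\Delta)^{d-1}
\]
terms, which can be computed in $T\ell^{O(1)}$ bit operations. The implied constants are absolute.
\end{thm}

\subsection{The decomposition of a single cone}

\begin{prop}\label{p-dec}
Let $q\ge2$ be an integer. A symbol $[a_1,\dots,a_d]$ of index $D\ge1$ is a signed sum of at most $(1+(d-1)\log_qD)^{d-1}$ symbols of index at most $d^{d/2}q^{d+1}$.
\end{prop}

\begin{proof}
Let $m$ be the least integer with $q^m>D^{d-1}$. The set
\[
\Gamma=\Bigl\{c\in\R^d:\ \tfrac1D\textstyle\sum_ic_ia_i\in\Z^d\Bigr\}
\]
is a sublattice of $\Z^d$ of determinant $D^{d-1}$. For each $t\in\N^d$ with $\sum t_i=m$, Minkowski's theorem gives a nonzero $c(t)\in\Gamma$ with $|c_i(t)|<q^{t_i}$ for all $i$. Put $w(t)=\frac1D\sum_ic_i(t)a_i$. Since $c(t)$ is integral,
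\begin{equation}\label{e-sperner}
t_i=0\quad\Longrightarrow\quad c_i(t)=0.
\end{equation}

In the coordinates $s_j=t_1+\dots+t_j$, $j<d$, the simplex $\{t\ge0:\sum t_i=m\}$ is a union of $m^{d-1}$ \emph{Kuhn simplices}. These have vertices
\[
s,\quad s+e_{\pi(1)},\quad s+e_{\pi(1)}+e_{\pi(2)},\quad\dots
\]
with $s$ integral and $\pi\in S_{d-1}$. On the vertices of one such simplex, each $t_i$ varies by at most $1$. By Hadamard's inequality, the corresponding $d$ vectors $c(t)$ have determinant at most $d^{d/2}q^{m+d}\le d^{d/2}q^{d+1}D^{d-1}$ in absolute value. Hence the vectors $w(t)$ form a symbol of index at most $d^{d/2}q^{d+1}$.

It remains to add up these symbols. Let $Z_j$ be the fundamental chain of the triangulated face $t_{j+1}=\dots=t_d=0$, oriented by $(me_1,\dots,me_j)$. Extend $w$ linearly to chains and put
\[
S_j=[w(Z_j),a_{j+1},\dots,a_d].
\]
Then $S_d$ is the signed sum of our symbols, and $S_1=[a_1,\dots,a_d]$ by \eqref{e-sperner}.

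For a simplex $\theta$ of $Z_j$, apply \eqref{e-cocycle} to $(w(\theta),a_j,\dots,a_d)$. The terms omitting some $a_l$ with $l>j$ vanish, because the $j+1$ vectors $w(\theta),a_j$ lie in the span of $a_1,\dots,a_j$. Summing over $\theta$ gives
\[
S_j=(-1)^{j-1}[w(\partial Z_j),a_j,\dots,a_d].
\]
By \eqref{e-sperner}, a facet $t_i=0$ with $i<j$ contributes only symbols of index $0$. The facet $t_j=0$ is $(-1)^{j-1}Z_{j-1}$. Thus $S_j=S_{j-1}$, and so $S_d=S_1$.
\end{proof}

\begin{exa}
Let $a_1=(1,0)$, $a_2=(2,5)$ and $q=2$, so that $m=3$. We may take $c(t)=(5,0),(-2,1),(1,2),(0,5)$, which gives
\[
[a_1,a_2]=[(1,0),(0,1)]+[(0,1),(1,2)]+[(1,2),(2,5)].
\]
\end{exa}

\subsection{Summing over vertices and dispelling the slack variables}

\begin{proof}[Proof of Theorem \ref{t-upper}]
By linearity we may take $L=\Lambda^{-b}$. We first compute
\[
G(y)=\sum_{\alpha\in\N^n,\ A\alpha=b}y^\alpha .
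\]
If there is no integer solution, then $G=0$. Otherwise write the integer solutions as $\alpha_0+Bz$, $z\in\Z^d$, where the columns of $B$ form a basis of $\ker A\cap\Z^n$. Up to sign, the $d\times d$ minors of $B$ are the complementary minors of $A$ divided by their common gcd. So they are at most $\Delta$ in absolute value.

Relax the $i$-th inequality of $\alpha_0+Bz\ge0$ by $\delta^i$, for a small $\delta>0$. This keeps the lattice points, and the polyhedron becomes empty, or simple and without lines. By the Upper Bound Theorem \cite{Zie} it has $O(n^{\lfloor d/2\rfloor})$ vertices, which are found by pivoting. Brion's theorem (see \cite{BP}) says that its generating function is the sum of those of its tangent cones at the vertices. Up to sign, each of these is a symbol of index at most $\Delta$.

Apply Proposition \ref{p-dec} with $q=2$, and then Barvinok's recursion to each resulting symbol. The logarithms of these indices are $O(d\log d)$, so \eqref{e-barv} costs a factor $2^{O(d\log^2d)}$. Each lattice vector needed is found by Kannan's integer programming algorithm \cite{Kan} in $d^{O(d)}\ell^{O(1)}$ bit operations. This writes $G$ as a sum of full $d$-terms in $y$.

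We now substitute $y_i=M_i(x)$, by the method of \cite{BW} and \cite[Section 3.2]{Xin}. The series $G$ becomes a Laurent polynomial after multiplication by $\prod_h(1-y^h)$, where $h$ runs over integral generators of the cone $\{h\ge0:Ah=0\}$. For each such $h$ we have $M^h=\prod_i(M_i\Lambda^{A_i})^{h_i}<1$. Hence $G$ is regular at $y=M$, and
\[
\CT_\Lambda E=G(M)=\CT_sG(M_1e^{\xi_1s},\dots,M_ne^{\xi_ns}).
\]
Take $\xi=(1,K,\dots,K^{n-1})$, with $K$ more than twice the absolute value of every entry of a denominator exponent. Then no denominator vanishes identically.

Each term now has $d$ denominator factors $1-M'e^{b's}$, with $M'$ a monomial and $b'\ne0$. Suppose that $e$ of them have $M'=1$, so that the pole at $s=0$ has order $e$. Expand each of the other factors by
\[
\frac1{1-M'e^{b's}}=\sum_{j\ge0}\frac{M'^j(e^{b's}-1)^j}{(1-M')^{j+1}}.
\]
Only choices of the $d-e$ indices $j$ with total at most $e$ contribute to the constant term. There are $\binom de\le2^d$ such choices. Each gives a multiple of a monomial over at most $(d-e)+e=d$ binomials.
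\end{proof}

\subsection{Counting in time $\ell^{d-1+\epsilon}$}

The formula above may have about $\ell^{d-1}$ terms of $\ell$ bits each. If only the number of solutions is wanted, the last factor $\ell$ can be saved. The method resembles the half-gcd algorithm.

\begin{thm}\label{t-count}
Fix $d\ge2$, $n$ and $\epsilon>0$. The lattice points of a bounded polyhedron $\{\alpha\ge0:A\alpha=b\}$ can be counted in $O(\ell^{d-1+\epsilon})$ bit operations.
\end{thm}

\begin{proof}
We use three standard facts. Integer arithmetic and extended gcds take quasi-linear time. Hence so do Hermite forms of matrices of fixed size. In fixed dimension, a reduced lattice basis can also be computed in quasi-linear time \cite{ER}, and a shortest vector in the maximum norm has bounded coordinates in such a basis.

For a cone $C=\{z:Wz\ge b\}$ of index $D$, put $Y=(W\Z^d-b)\cap\N^d$ and
\[
F_Y(\tau)=\sum_{y\in Y}e^{\tau\cdot y}=\frac{\sum_{y\in Y\cap[0,D)^d}e^{\tau\cdot y}}{\prod_j(1-e^{D\tau_j})}.
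\]
The \emph{jet} of $C$ is the part of degree at most $d$ of the power series $\tau_1\cdots\tau_dF_Y(\tau)$. The displayed formula shows that its coefficients are rationals with $O(\log2D)$ bits. For $\xi=\tau W$ we have $\sigma(C)(e^\xi)=e^{\tau\cdot b}F_Y(\tau)$. So the jet and the homogeneous components of $\sigma(C)(e^\xi)$ of degrees $-d,\dots,0$ determine each other, by $O(1)$ arithmetic operations.

The jet depends only on $Y$. We may therefore put $W$ in Hermite form and reduce $b$ modulo $W\Z^d$, after which the data have $O(\log 2D)$ bits. Let $T(h)$ be the cost of computing the jet from such data when $\log D\le h$. Fix a large integer $\mu$, and apply Proposition \ref{p-dec} with $q=2^{\lceil h/\mu\rceil}$. For large $h$ this gives at most $(d\mu)^{d-1}$ cones, each of index at most $2^{(d+2)h/\mu}$. Their jets determine the jet of $C$, so
\[
T(h)\le(d\mu)^{d-1}\,T\bigl((d+2)h/\mu\bigr)+h^{1+o(1)}.
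\]
Choose $\mu$ with $(d\mu)^{d-1}((d+2)/\mu)^{d-1+\epsilon}\le\frac12$. Then $T(h)=O(h^{d-1+\epsilon})$.

Finally, the number of lattice points is the component of degree $0$ in Brion's formula. That formula involves $O(1)$ cones, each with $\log D=O(\ell)$.
\end{proof}

\section{A lower bound for the number of terms}\label{s-terms}

In this section the coefficients of $d$-terms may be arbitrary complex numbers, and the exponents may be arbitrarily large.

\begin{thm}\label{t-lower}
For every $d\ge2$ there is $c_d>0$ with the following property. Let $n>d$ and $U\ge1$, and let $\Delta_0$ be large enough in terms of $d$ and $n$. Then there is an instance of the core problem with parameters $d,n,U$ and $\Delta\le\Delta_0$ whose solutions all have at least
\[
c_d\,U\,n^{\lfloor d/2\rfloor}(\log\Delta_0)^{d-1}
\]
terms.
\end{thm}

If $F$ is a sum of $d$-terms, let $\len(F)$ be the least number of full terms in such a sum. Terms that are not full are not counted.

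\subsection{A single cone in a random lattice}

\begin{prop}\label{p-cone}
Let $C\subset\R^d$ be a full-dimensional rational simplicial cone with apex $0$, and let $p$ be a prime that is large in terms of $C$. Choose a nonzero $a\in(\Z/p)^d$ uniformly at random, and put $\Gamma=\{z\in\Z^d:a\cdot z\equiv0\pmod p\}$. Let $F$ be the generating function of $C\cap\Gamma$, and allow only exponents in $\Gamma$. Then the expected value of $\len(F)$ is at least $c(\log p)^{d-1}$, where $c>0$ depends only on $d$.
\end{prop}

\begin{proof}
Write $C=\{z:\psi_i(z)\ge0,\ 1\le i\le d\}$, with real linear forms $\psi_i$ of determinant $\pm1$. Put $m=\lceil\log p\rceil$ and
\[
\mathcal T=\Bigl\{t\in\Z^d:\ \textstyle\sum t_i=m,\ t_i\ge\frac m{2d}\Bigr\},\qquad \|w\|_t=\max_i2^{-t_i}|\psi_i(w)|.
\]
The size of $\mathcal T$ is of order $m^{d-1}$. Fix an optimal representation of $F$. Let $\mathcal W$ be the multiset of the $d\len(F)$ denominator exponents of its full terms.

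\emph{Step 1: every $t\in\mathcal T$ needs short exponents.}
Let $\xi=\sum_i\xi_i\psi_i$, where $\xi_i=u_i2^{-t_i}$ and the $u_i$ are independent and uniform in $(0,1)$. Almost surely $\xi$ is nonzero on $\Z^d\setminus\{0\}$. Expand all terms as series that have finitely many monomials $x^z$ in each half-space $\xi(z)\le X$, and count these monomials as $X\to\infty$.

The series $F$ has $(1+o(1))X^d/(d!\,p\prod\xi_i)$ of them. A full term has at most $(1+o(1))X^d/(d!\prod_j|\xi(w_j)|)$, and any other term has $O(X^{d-1})$. Every monomial of $F$ occurs in some term, and $p\prod\xi_i\le1$. Therefore
\[
1\le\sum_{\text{full terms}}\ \prod_{j=1}^d|\xi(w_j)|^{-1}\le\sum_{w\in\mathcal W}|\xi(w)|^{-d}.
\]
It follows that $\sum_{w\in\mathcal W}|\xi(w)|^{-1/2}\ge1$. We average over $u$, using $\int_0^1|u+\gamma|^{-1/2}du<3$ for every real $\gamma$, and get
\begin{equation}\label{e-need}
\sum_{w\in\mathcal W}\|w\|_t^{-1/2}\ge\frac13.
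\end{equation}

\emph{Step 2: many $t$ are good.}
Put $h=2d+4$ and $J=\lfloor\sqrt m\rfloor$. Call $t$ \emph{bad} if, for some $i$ and some integer $0\le j\le J$, there is a nonzero $w\in\Gamma$ with
\[
\|w\|_t\le2^j,\qquad 2^{-t_i}|\psi_i(w)|\le2^{-dj-h}.
\]
These inequalities define a parallelepiped of volume $2^{d+m-j-h}$. As $p\to\infty$, all its sides tend to infinity and its diameter is $o(p)$, uniformly in $t,i,j$. So its number of integer points is at most twice its volume, and each nonzero one lies in $\Gamma$ with probability less than $1/p$. Since $2^m<2p$, the probability that $t$ is bad is at most $d\sum_{j\ge0}2^{d+2-j-h}\le\frac12$.

\emph{Step 3: one exponent serves few good $t$.}
Fix a nonzero $w\in\Gamma$. For good $t$ we have $\|w\|_t>2^{-h}$. If also $\|w\|_t\le2^j$ with $0\le j\le J$, then
\[
2^{-dj-h}<2^{-t_i}|\psi_i(w)|\le2^j\quad\text{for all }i.
\]
This leaves at most $((d+1)j+h)^d$ choices of $t$. Hence
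\[
\sum_{t\text{ good}}\|w\|_t^{-1/2}\le2^{h/2}h^d+\sum_{j\ge1}\frac{((d+1)j+h)^d}{2^{(j-1)/2}}+\frac{|\mathcal T|}{2^{J/2}}\le C_d,
\]
where $C_d$ depends only on $d$.

Summing \eqref{e-need} over good $t$ shows that there are at most $3dC_d\len(F)$ of them. By Step 2, their expected number is at least $|\mathcal T|/2$.
\end{proof}

\subsection{Separating the vertices}

\begin{lem}\label{l-sep}
Let $F_1,\dots,F_V$ be sums of $d$-terms in $y=(y_1,\dots,y_n)$, and let $v_1,\dots,v_V\in\Z^n$ be distinct. For all but finitely many $k\in\N$, every representation of $\sum_iy^{kv_i}F_i$ as a sum of $d$-terms has at least $\sum_i\len(F_i)$ terms.
\end{lem}

\begin{proof}
Suppose that infinitely many $k$ admit a shorter representation. We may assume that these representations have the same number $s$ of terms, and the same number of factors in corresponding terms.

Write the $F_i$ over a fixed common denominator. Clear all denominators in the identity, and expand without collecting terms. We get a vanishing sum of monomials, indexed by a finite set that is independent of $k$. Each exponent is a fixed vector plus a fixed selection of the vectors $kv_i$ and of the exponents in the representation. By the pigeonhole principle, two values $k\ne k'$ give the same pattern of equalities among these exponents.

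Introduce new variables $u=(u_1,\dots,u_n)$. In the representation for $k$, replace each monomial $y^e$ by $y^eu^{e'-e}$, where $e'$ is the corresponding exponent for $k'$. Monomials that were equal in the expansion remain equal. We therefore obtain a representation of
\[
\sum_iy^{kv_i}u^{(k'-k)v_i}F_i(y)
\]
with $s$ terms. Expand it as an iterated Laurent series in $u$ over $\mathbb C(y)$, and take the coefficient of $u^{(k'-k)v_i}$. A term whose denominator involves $u$ contributes finitely many $d$-terms, none of them full. Any other term contributes a single $d$-term, for at most one $i$. Thus $\sum_i\len(F_i)\le s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lower}]
Choose a simple polyhedron $P=\{z\in\R^d:z\ge0,\ Bz\ge\beta\}$ with integral data, integral vertices, $n-1$ facets and $V\ge c'_dn^{\lfloor d/2\rfloor}$ vertices. For $n=d+1$ take the orthant. Otherwise take a suitable affine image of the dual of a cyclic polytope \cite{Zie}.

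For a prime $p$ and a nonzero integer vector $a\in[0,p)^d$, consider the system
\[
Bz-z'=kp\beta,\qquad a\cdot z-pz''=0,\qquad (z,z',z'')\in\N^d\times\N^{n-1-d}\times\N .
\]
Write it as $A\alpha=kb$. Its dimension is $d$, and the maximal minors of $A$ are $O_P(p)$. So we can choose $p\ge\sqrt{\Delta_0}$ with $\Delta\le\Delta_0$. The solutions correspond to the points of $kpP\cap\Gamma$, with $\Gamma$ as in Proposition \ref{p-cone}.

By Brion's theorem, their generating function is $\sum_vy^{k\alpha_v}F_v(y)$, summed over the vertices $v$ of $P$. Here the $\alpha_v\in\Z^n$ are distinct. The function $F_v$ enumerates the points of $\Gamma$ in the cone of feasible directions at $v$, under the identification $\Gamma\cong\ker A\cap\Z^n$.

Allowing exponents in all of $\Z^n$ does not decrease $\len(F_v)$. Indeed, $\ker A\cap\Z^n$ is a direct summand of $\Z^n$. A generic projection onto it annihilates none of the finitely many denominator exponents, and the corresponding monomial substitution fixes $F_v$. By Proposition \ref{p-cone} and linearity of expectation, some $a$ therefore satisfies
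\[
\sum_v\len(F_v)\ge cV(\log p)^{d-1}.
\]

Take $M_i=y_i$, with the variables ordered so that $y_i\Lambda^{A_i}<1$, and take $L=\Lambda^{-kb}\sum_{j=1}^Uy_1^{kjN}$. Here $N$ is so large that the $UV$ vectors $\alpha_v+jNe_1$ are distinct. For large $k$, Lemma \ref{l-sep} gives the result.
\end{proof}

\section{A lower bound for Sylvester's denumerant}\label{s-hard}

The \emph{denumerant} with positive integer parts $a_0,\dots,a_d$ is
\[
\den(b)=\CT_\lambda\frac{\lambda^{-b}}{(1-\lambda^{a_0})\cdots(1-\lambda^{a_d})}.
\]
It is the case $r=U=1$, $M_i=1$ of the core problem. The Strong Exponential Time Hypothesis (SETH) \cite{IP} asserts that for every $\epsilon>0$ there is a $w$ such that $w$-SAT on $\nu$ variables cannot be solved in time $O(2^{(1-\epsilon)\nu})$.

\begin{thm}\label{t-hard}
Consider denumerants with $d+1$ pairwise coprime parts.
\begin{enumerate}
\item Assume SETH. For no $d\ge3$ and $\epsilon>0$ can they be computed in time $O(\ell^{d-1-\epsilon})$.
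\item With $d$ as the parameter, computing them is $\#W[1]$-hard under Turing reductions.
\end{enumerate}
\end{thm}

Throughout this section $k=d-1$, and braces around a real number denote its fractional part. The reduction passes through the following problem.

\begin{prob}[Orbit counting]\label{pr-orbit}
We are given an odd $M>0$, residues $\beta,g_1,\dots,g_k$ modulo $M$, and positive integers $N_j$ with $g_j^{N_j}\equiv1\pmod M$. Put $I=\Z^k\cap\prod_j[0,N_j)$ and
\[
x_i=\{\beta g_1^{i_1}\cdots g_k^{i_k}/M\}.
\]
Compute $H=\#\{i\in I:x_i>1/2\}$.
\end{prob}

\begin{prop}\label{p-orbit}
Put $\ell_0=\max_jN_j\cdot\log(2M)$. Problem \ref{pr-orbit} reduces to $O_d(1)$ denumerants with $d+1$ pairwise coprime parts and input size $O_d(\ell_0)$. The reduction takes $O_d(\ell_0^{1+o(1)})$ bit operations, and the implied constants are computable from $d$.
\end{prop}

\subsection{From constraint satisfaction to orbit counting}

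\begin{lem}\label{l-csp}
Consider variables with values in $\Z/p_t$, for distinct primes $p_t$, divided into $k$ groups. Let $N_j$ be the product of the primes in group $j$. Suppose there are $m\ge2$ constraints, and that constraint $C\in\{1,\dots,m\}$ involves variables whose primes have product $n_C$, with $2\le n_C\le n_*$. In time polynomial in $m$, $n_*$ and the size of the data, one can construct an instance of Problem \ref{pr-orbit} with these $N_j$ such that $H$ is the number of satisfying assignments. Moreover $\log M=(mn_*)^{O(1)}$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, assignments correspond to points $i\in I$. The variables of $C$ are encoded by a residue $a_C\cdot i$ modulo $n_C$, where $a_C\in\N^k$ and $n_C\mid a_{C,j}N_j$. Let $\delta_C(e)$ be $1$ if the residue $e$ satisfies $C$, and $0$ otherwise. Put
\[
K=4m(2m-1)\prod_{C<C'}\bigl(C'^{\,n_Cn_{C'}}-C^{\,n_Cn_{C'}}\bigr),\qquad B_C=CK,\qquad M_C=B_C^{n_C}-1.
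\]
Each $M_C$ is odd and coprime to $K$. A common divisor of $M_C$ and $M_{C'}$ divides $C'^{\,n_Cn_{C'}}-C^{\,n_Cn_{C'}}$, which divides $K$. So the $M_C$ are pairwise coprime.

Let $z_C=\frac1{2m-1}\sum_{e\ge0}\delta_C(e)B_C^{-e}$. Its expansion in base $B_C$ is periodic, with digits $0$ and $B_C/(2m-1)$. Hence $M_Cz_C\in\Z$ and
\[
0\le(2m-1)\{B_C^ez_C\}-\delta_C(e)\le\frac1{B_C-1}<\frac1{2m}.
\]
Define $M=\prod_CM_C$, $\beta\equiv M\sum_Cz_C\pmod M$, and $g_j\equiv B_C^{a_{C,j}}\pmod{M_C}$ for all $C$. Then $g_j^{N_j}\equiv1\pmod M$ and $x_i\equiv\sum_C\{B_C^{a_C\cdot i}z_C\}\pmod1$. If $i$ satisfies exactly $u$ constraints, this sum lies in $\bigl[\frac{u}{2m-1},\frac{u+1/2}{2m-1}\bigr)\subset[0,1)$. It exceeds $1/2$ exactly when $u=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-hard}, assuming Proposition \ref{p-orbit}]
(1) Take a $w$-CNF formula on $\nu$ variables, with $\nu$ large and $m=\nu^{O(w)}$ clauses. Put $b=\lceil\sqrt\nu\rceil$, and split the variables into at most $b$ blocks of size at most $b$. Give each block its own prime in $(2^b,2^{b+1})$. The last $b$ binary digits of a residue specify an assignment to the block, and every assignment occurs.

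Distribute the blocks evenly among the $k$ groups. Then $N_j\le2^{\nu/k+O(\sqrt\nu)}$ and $n_*\le2^{w(b+1)}$, so $\ell_0\le2^{\nu/k+o(\nu)}$. An algorithm running in time $O(\ell^{k-\epsilon})$ would decide whether $H>0$ in time
\[
2^{(1-\epsilon/k)\nu+o(\nu)}+2^{\nu/k+o(\nu)}
\]
for every fixed $w$. Since $k\ge2$, this contradicts SETH.

(2) Counting $k$-cliques is $\#W[1]$-hard \cite{FG}. Use one variable per group, with the $k$ smallest primes exceeding the number of vertices. For each pair of variables, require that their values be adjacent vertices in increasing order. Then $H$ is the number of $k$-cliques, and $\ell_0$ is bounded by a fixed polynomial in $k$ and the size of the graph.
\end{proof}

\subsection{From orbit counting to denumerants}

We shall express $H$ through a sum of many symbols of index $1$, one family for each $i\in I$. A group of units then lets us collapse this sum to boundedly many symbols of large index. The following lemma, proved in Section \ref{s-prim}, is used to put those symbols in general position. Put $\mu=2^dd!$ and $R=(\mu d)!$.

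\begin{lem}\label{l-prim}
Suppose we are given at most $\mu$ surjections $\varphi_t:\Z^d\to\Z^{e_t}$ with $e_t\ge2$, and a vector $u_0\in\Z^d$ with $\varphi_t(u_0)\not\equiv0\pmod p$ for all $t$ and all primes $p\mid R$. Then one can find $u\equiv u_0\pmod R$ such that every $\varphi_t(u)$ is primitive. For fixed $d$, the size of $u$ is linear and the running time is quasi-linear in the size of the data.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p-orbit}]
Multiply each $N_j$ by $|GL_d(\Z/R)|$. This multiplies $H$ by a known constant. Let $M'$ be the least power of $2$ exceeding $2dM$, and put $Q=MM'$. Lift the $g_j$ so that $g_j\equiv1\pmod{M'}$.

\medskip
\emph{Step 1: a ring with prescribed units.}
Put $Z=4^{d+1}d!$. Choose integers $c_1,\dots,c_d$ with
\begin{gather*}
c_j\equiv-g_j\pmod Q,\qquad |c_j-Z^jQ|\le Q\qquad(j\le k),\\
c_1\cdots c_d\equiv-1\pmod Q,\qquad 0\le c_d<Q.
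\end{gather*}
Let
\[
f(X)=\prod_{j=1}^d(X-c_j)+(-1)^d,\qquad\cO=\Z[X]/(f),\qquad\varepsilon_j=X-c_j.
\]
We identify $\cO$ with $\Z^d$ by the basis $1,X,\dots,X^k$.

The polynomial $f$ is irreducible, by a classical argument going back to Schur. A monic integral factor takes values $\pm1$ at the $c_j$. These values are equal, since the $c_j$ differ by more than $2$. So the factor is constant or has degree $d$.

Multiplication by $\varepsilon_j$ has determinant $(-1)^df(c_j)=1$. Since $Q\mid f(0)$, the map $X\mapsto0$ defines a ring homomorphism $\chi:\cO\to\Z/Q$, and $\chi(\varepsilon_j)=g_j$ for $j\le k$. The units $\gamma_j=\varepsilon_j^{N_j}$ thus satisfy $\chi(\gamma_j)=1$ and $\gamma_j\equiv1\pmod R$. They have $O_d(\ell_0)$ bits.

The values $f(c_d\pm1)$ have opposite signs, so $f$ has a real root $\rho$ with $|\rho-c_d|<1$. Put $\xi=f(X)/(X-\rho)\in\cO\otimes\R$. Then $w\xi=w(\rho)\xi$ for all $w\in\cO$. The coordinates of $\xi$ are monic polynomials in $\rho$ of degrees $0,\dots,k$, so they are linearly independent over $\Q$.

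\medskip
\emph{Step 2: an invariant cocycle.}
For an integer $y$ not divisible by $M'$, put $v=-(\beta/M+y/M',0,\dots,0)$. Every element of $\Omega=\{w\in\cO:\chi(w)\text{ is odd}\}$ is admissible, and
\[
\theta(w):=\lceil w\cdot v\rceil-w\cdot v=\{(\beta/M+y/M')\chi(w)\}.
\]
For $w_1,\dots,w_d\in\Omega$ define
\[
\Phi_y(w_1,\dots,w_d)=\CT_s\Bigl(e^{-s\xi\cdot v}\,[w_1,\dots,w_d]\big|_{x=e^{s\xi}}\Bigr)\in\Q(\rho).
\]
This function satisfies \eqref{e-cocycle}. Suppose $\det W\ne0$, and write $\xi=\sum_j\tau_jw_j$. All $\tau_j$ are nonzero. The expression inside the constant term is $\sgn(\det W)$ times the sum of $e^{s\tau\cdot z}$ over the positive vectors $z$ of the coset $W(\Z^d-v)$.

Multiplying all the $w_j$ by a unit $\gamma$ divides $\tau$ by $\gamma(\rho)$. This only rescales $s$, and does not affect the constant term. Multiplication by one of the $\gamma_l$ also preserves $\det W$. It preserves the coset as well, because $(\gamma_lw)\cdot v\equiv w\cdot v\pmod1$ for all $w\in\cO$. Hence $\Phi_y$ is invariant under $\gamma_1,\dots,\gamma_k$.

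\medskip
\emph{Step 3: a sum that determines $H$.}
Write $\varepsilon^i=\prod_{j\le k}\varepsilon_j^{i_j}$, and put
\[
S(y)=\sum_{i\in I}\sum_{\pi\in S_k}\sgn(\pi)\,\Phi_y\bigl(\varepsilon^i,\ \varepsilon^i\varepsilon_{\pi(1)},\ \dots,\ \varepsilon^i\varepsilon_{\pi(1)}\cdots\varepsilon_{\pi(k)}\bigr).
\]
The elements $1,\varepsilon_{\pi(1)},\varepsilon_{\pi(1)}\varepsilon_{\pi(2)},\dots$ are monic of degrees $0,\dots,k$. So every tuple in this sum has determinant $1$.

Put $\eta_j=\rho-c_j$ and $\pi(d)=d$. Telescoping the difference $\prod\varepsilon_j-\prod\eta_j=(X-\rho)\xi$ shows that the coordinates of $\xi$ in the basis with $i=0$ are
\[
\tau^\pi_j=\prod_{l>j}\eta_{\pi(l)}=\frac{\pm1}{\eta_{\pi(1)}\cdots\eta_{\pi(j)}},\qquad 1\le j\le d.
\]
For other $i$ they are proportional to these. Let $T_\pi=\sum_j\tau_j^\pi$. The value of $\Phi_y$ on the tuple $(w_1,\dots,w_d)$ indexed by $(i,\pi)$ is
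\begin{equation}\label{e-todd}
\CT_s\frac{e^{s\Theta}}{\prod_j(1-e^{s\tau_j^\pi})}
=\frac{(-1)^d}{\prod_j\tau_j^\pi}\Bigl(\frac{\Theta^d}{d!}+\text{lower powers of }\Theta\Bigr),
\qquad\Theta=\sum_j\theta(w_j)\tau_j^\pi ,
\end{equation}
where the coefficients depend only on $\pi$.

Let $h\in\{1,\dots,d\}$, so that $0<h/M'<1/(2M)$. For $y=h$ we have $\theta(\varepsilon^i)=x_i+h/M'$. For $y=M'/2+h$ we have $\theta(\varepsilon^i)=\{x_i+\frac12\}+h/M'$. In both cases $\Theta$ is $T_\pi h/M'$ plus a quantity independent of $h$. The numbers $x_i$ are periodic in $i$, so summing over $I$ gives the same total at each position $j$ of the tuple. Also
\[
\sum_{i\in I}\bigl(\{x_i+\tfrac12\}-x_i\bigr)=\frac{|I|}2-H.
\]
By \eqref{e-todd}, the difference $S(M'/2+h)-S(h)$ is therefore given by a polynomial in $h/M'$ of degree at most $k$. Its coefficient of degree $k$ is
\begin{equation}\label{e-kappa}
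\frac{(-1)^d\kappa}{k!}\Bigl(\frac{|I|}2-H\Bigr),\qquad
\kappa=\sum_{\pi\in S_k}\sgn(\pi)\frac{T_\pi^d}{\prod_j\tau_j^\pi}.
\end{equation}

We check that $\kappa\ne0$. We have $|\eta_1|\ge Z-2$, and $|\eta_{j+1}/\eta_j|\ge Z/2$ for $j<k$. Since $\tau_d^\pi=1$, it follows that $\frac12\le T_\pi\le\frac32$. The product
\[
\prod_j\tau_j^\pi=\eta_d^{\,k}\prod_{l\le k}\eta_{\pi(l)}^{\,l-1}
\]
is smallest in absolute value for the order-reversing permutation. Every other permutation makes it larger by a factor of at least $Z/2>3^dk!$. So one term of $\kappa$ exceeds all the others together.

Thus $H$ is recovered by interpolation from the $d$ differences $S(M'/2+h)-S(h)$.

\medskip
\emph{Step 4: collapsing the sum.}
We construct labels $u(i)\in\cO$, for $i\in\Z^k$, with three properties:
\begin{itemize}
\item $u(i+de_j)=\gamma_ju(i)$;
\item $u(i)\equiv\varepsilon_1^{(i_1+\dots+i_k)\bmod d}\pmod R$, and in particular $u(i)\in\Omega$;
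\item any $d-1$ of the labels of a Kuhn simplex extend to a basis of $\cO$.
\end{itemize}
The $d$ vertices of a Kuhn simplex have distinct coordinate sums modulo $d$. So they lie in different classes modulo $d\Z^k$, and the prescribed residues form a basis modulo $R$.

Label the $d^k$ classes one at a time. A new vertex $i$ lies in $d!$ Kuhn simplices. For each of these, and each set of at most $d-2$ of its vertices already labelled, let $\varphi_t$ be the quotient of $\cO$ by the span of those labels. By induction this quotient is free, of rank at least $2$. Lemma \ref{l-prim} supplies $u(i)$, and the first property then labels the rest of its class. All labels with bounded $i$ have $O_d(\ell_0)$ bits.

We claim that
\begin{equation}\label{e-coarse}
S(y)=\sum_{i\in\{0,\dots,d-1\}^k}\ \sum_{\pi\in S_k}\sgn(\pi)\,\Phi_y\bigl(u(i),u(i+e_{\pi(1)}),\dots,u(i+e_{\pi(1)}+\dots+e_{\pi(k)})\bigr).
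\end{equation}
Let $G=\Z^k$ act on $\Omega$ through the $\gamma_j$. The cubical chain complex of $\R^k$ is a free resolution of $\Z$ over $\Z[G]$. The augmented complex of ordered tuples from $\Omega$ is acyclic.

There are two equivariant chain maps from the first complex to the second, both preserving the augmentation. One cuts direction $j$ into $N_j$ parts, triangulates each small cube by Kuhn simplices, and uses the labels $\varepsilon^i$. The other cuts each direction into $d$ parts and uses the labels $u(i)$. By the comparison theorem for resolutions \cite[Ch.~I, \S7]{Bro}, they differ by $\partial\mathsf h+\mathsf h\partial$ for some equivariant map $\mathsf h$.

Apply $\Phi_y$ to the two images of the unit cube $\square$. The term $\Phi_y(\partial\mathsf h\square)$ vanishes by \eqref{e-cocycle}. The term $\Phi_y(\mathsf h\partial\square)$ vanishes because opposite facets of $\square$ cancel, by the invariance in Step 2. This proves \eqref{e-coarse}.

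\medskip
\emph{Step 5: denumerants.}
Consider a tuple $W$ in \eqref{e-coarse}, of index $D$. If $D\le1$, then $\Phi_y(W)$ is computed directly, so let $D>1$. Any $d-1$ rows of $W$ extend to a basis, so each $e_j$ generates $\Z^d/W\Z^d$. Hence
\[
W\Z^d=\{z:a\cdot z\equiv0\pmod D\},
\]
where every $a_j$ is coprime to $D$. By the Chinese remainder theorem we may choose the $a_j$ positive and pairwise coprime. Choose $b\ge0$ divisible by $a_1\cdots a_d$ with $b\equiv-a\cdot\lceil Wv\rceil\pmod D$. Filtering by roots of unity gives
\[
\sgn(\det W)\,\Phi_y(W)=\frac1D\CT_s\prod_j\frac{e^{s\theta(w_j)\tau_j}}{1-e^{s\tau_j}}+\mathsf s(b),\qquad
\mathsf s(b)=\frac1D\sum_{\zeta^D=1,\ \zeta\ne1}\frac{\zeta^{-b}}{\prod_j(1-\zeta^{a_j})}.
\]
The first summand takes $O_d(1)$ operations in $\Q[X]/(f)$. The second is a Fourier--Dedekind sum \cite{BR}.

Now take the denumerant with the pairwise coprime parts $D,a_1,\dots,a_d$. Partial fractions give
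\[
\den(b)=\mathsf p(b)+\mathsf s(b)+\sum_{j=1}^d\mathsf s_j(b).
\]
Here the polynomial $\mathsf p$ comes from the pole at $1$ and takes $O_d(1)$ operations to compute, and $\mathsf s_j$ has period $a_j$. For two values $b,b'$ chosen as above, the $\mathsf s_j$ cancel:
\[
\mathsf s(b)-\mathsf s(b')=\den(b)-\den(b')-\mathsf p(b)+\mathsf p(b').
\]
Hence each difference needed in Step 3 is obtained from $O_d(1)$ denumerants.

All numbers have $O_d(\ell_0)$ bits. Apart from Lemma \ref{l-prim} and the repeated squaring that gives the $\gamma_j$, we used only $O_d(1)$ arithmetic operations and extended gcds.
\end{proof}

\subsection{Finding primitive vectors without factoring}\label{s-prim}

\begin{proof}[Proof of Lemma \ref{l-prim}]
We use the following selection rule twice. Suppose that being \emph{good at $p$} depends only on the residue of a vector modulo $p$. Suppose we have boundedly many candidates $h_i$ and integers $m_i$ such that $h_i$ is good at $p$ exactly when $p\nmid m_i$. If every prime dividing $P\neq0$ has a good candidate, then we can find one vector that is good at all these primes.

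To do so, split off from $P$ its largest divisor coprime to $m_1$, then from the rest the largest divisor coprime to $m_2$, and so on. Then combine the candidates by the Chinese remainder theorem. The largest divisor of $P$ coprime to $m$ is $|P|/\gcd(P,m^{2^j})$ whenever $2^j\ge\log|P|$. So the rule takes quasi-linear time.

Let $P_0$ be the product over $t$ of the gcd of the coordinates of $\varphi_t(u_0)$. It is coprime to $R$. For each $t$, choose a primitive linear form $\psi_t$ that factors through $\varphi_t$ and vanishes at $u_0$. This is possible because $e_t\ge2$.

For a prime $p>\mu d$, the polynomial $\prod_t\psi_t(1,a,\dots,a^{d-1})$ in $a$ is nonzero modulo $p$ and has degree less than $\mu d$. So it is nonzero modulo $p$ at some integer $a$ with $0\le a<\mu d$. The selection rule gives $h$ such that $P_1=\prod_t\psi_t(h)$ is coprime to $(R+1)P_0$. In particular $P_1\neq0$.

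We look for $u=u_0+KRh$. Suppose $\varphi_t(u)\equiv0\pmod p$. Then $p\nmid R$, and $p$ divides $\psi_t(u)=KR\psi_t(h)$. It follows that $p\mid P_0P_1$. For such a prime, $\varphi_t(u_0)$ and $\varphi_t(h)$ are not both zero modulo $p$, so each $t$ excludes at most one residue of $K$. Thus one of $K=0,\dots,\mu$ is good at $p$. A second use of the selection rule, with $P=P_0P_1$, gives the required $K$.
\end{proof}

\section{Concluding remark}

For fixed $d\ge2$ and large $\Delta$, the shortest solution of the core problem has $\Theta_d(Un^{\lfloor d/2\rfloor}(\log\Delta)^{d-1})$ terms in the worst case. For $d\ge3$, under SETH, the exponent of the bit complexity of the denumerant with $d+1$ parts is exactly $d-1$. Unless $\#W[1]$ is fixed-parameter tractable, counting admits no algorithm with running time $F(d)\ell^{O(1)}$ for a computable $F$. This contrasts with deciding whether a solution exists \cite{Kan}.

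Two questions remain open.
\begin{enumerate}
\item Theorem \ref{t-lower} concerns terms with at most $d$ binomials in the denominator, the form produced by Barvinok's algorithm and by ours. We have not proved an unconditional bound when more binomials are allowed. Theorem \ref{t-hard} holds for every method, but it is conditional and bounds time rather than length.
\item We do not know the best dependence on $d$ in Theorem \ref{t-upper}. Proposition \ref{p-dec} costs only $d^{O(d)}$. The factor $2^{O(d\log^2d)}$ comes from finishing the cones of bounded index by Barvinok's recursion.
\end{enumerate}

\end{document}
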